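\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prb}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dA}{d_{\mathbf{A}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cproof}{\noindent{\it Proof of claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}

\begin{document}
\title[Growth Rates of Finite Algebras]{Growth Rates of Finite Algebras:\\
\vspace{2mm}{\normalsize\rm The Possible Orders of Growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, up to an exponent $1+o(1)$, the number of elements needed
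to generate the $n$-th power of a nontrivial finite algebra is
$\log n$, $n^k$ or $b^n$, where $k$ and $b$ are integers.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{growth rate} of a finite algebra $\A$ is the function
$\dA(n)$ that counts the fewest elements needed to generate $\A^n$.
When $|A|>1$, it lies between $\log_{|A|}n$ and $|A|^n$. We ask which
orders of growth occur between these bounds when nothing is assumed
about the structure of $\A$.

The closest earlier results are the following. (All algebras mentioned
are finite and have more than one element.)
\begin{enumerate}
\item[(i)] A group has logarithmic or linear growth (Wiegold
\cite{wiegold}). So does a ring, module or Lie algebra (Quick and
Ru\v skuc \cite{qr}), and so does any algebra with a cube term
(Kearnes, Kiss and Szendrei \cite{kks2}).
\item[(ii)] A left nilpotent algebra has linear or exponential growth,
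and a solvable algebra with a pointed cube term has linear growth
\cite{kks3}.
\item[(iii)] For every integer $k\ge1$, some algebra has growth rate
in $\Theta(n^k)$ \cite{kks1}.
\item[(iv)] Every growth rate is either polynomially bounded or
exponential (Zhuk \cite{zhuk}). Chen \cite{chen} linked this
distinction to quantified constraint satisfaction.
\end{enumerate}
These results leave room for growth rates such as $(\log n)^2$,
$n^{3/2}$ and $(5/2)^n$. Our main theorem excludes all three.

\begin{thm}\label{main}
Let $\A$ be a finite algebra with more than one element. There is
exactly one function $f$ in the list
\[
\log n;\qquad n,\ n^2,\ n^3,\ \ldots;\qquad 2^n,\ 3^n,\ \ldots,\ |A|^n
\]
such that $\dA(n)\in\Omega\bigl(f(n)\bigr)$ and
$\dA(n)\le f(n)^{1+o(1)}$. In detail:
\begin{enumerate}
\item There is an integer $b$ with $1\le b\le|A|$ such that
$\dA(n)\in\Omega(b^n)$ and $\dA(n)\le n^{O(1)}b^n$
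(Theorem~\ref{exp}).
\item If $b=1$, then there is an integer $k\ge0$ such that
$\dA(n)\in\Omega(n^k)$ and $\dA(n)\le n^{k+o(1)}$
(Theorem~\ref{poly}).
\item If also $k=0$, then $\dA(n)\le(\log n)^{1+o(1)}$
(Theorem~\ref{log}).
\end{enumerate}
\end{thm}

Each of $\log n$, $n^k$ and $b^n$ occurs for some algebra. The $o(1)$
in (2) is needed, since Example~\ref{nklog} has growth rate in
$\Theta(n^k\log n)$. We do not know whether it is needed in (3), so we
stop short of settling the question in \cite{kks1} about growth
strictly between logarithmic and linear. We also do not consider which
members of the list occur in special classes, such as the solvable
algebras of \cite{kks3}.

Most of the work goes into (2). We study closure rules on $K$-tuples
of sets, called boxes. Theorem~\ref{box} says that such rules leave a
largest collection of $k$ components on which they save no generators,
and that $n^{k+o(1)}$ generators then suffice for all $K$ components
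together. Its proof reduces to ``prime'' systems of rules, passes from
sets to vectors, and builds generating sets by alternating Fourier
transforms with decompositions into spheres. Section~\ref{polysec}
breaks the generation problem for $\A^n$ into finitely many problems
about boxes. Section~\ref{logsec} proves (3) by using the same method
again, on the binary digits of the coordinates.

Several ideas come from elsewhere. The use of spheres goes back to
Behrend \cite{behrend}, and is close to the construction of induced
matchings by Alon, Moitra and Sudakov \cite{ams}. Our additive sets of
boxes generalize the transverse sets of additive combinatorics (see
\cite{bgm}). Tensor powers absorb constant losses, as in Strassen's
work \cite{strassen}, and the reduction to prime systems imitates
Krull's description of the nilradical. Two analogues of our results,
neither used here, are Tuza's theorem that weak saturation numbers have
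integer exponents \cite{tuza} and the bootstrapping of hitting sets
(see \cite{kst}).

\section{Preliminaries}

\subsection{Notation}
Throughout, $\A$ is a finite algebra with $|A|>1$, possibly with
infinitely many operations, and $[n]=\{1,\ldots,n\}$. Estimates written
with $O$, $\Omega$ or $\Theta$ hold for all large $n$.

If $\rho$ is a partition of a finite set $X$, then $|\rho|$ is its
number of blocks, and $A^\rho$ is the set of functions $X\to A$ that
are constant on blocks. This is a subalgebra of $\A^X$ isomorphic to
$\A^{|\rho|}$. The partition into singletons is $0_X$ and the one-block
partition is $1_X$. The word ``coarser'' allows equality.

If a function $u(n)\ge1$ is nondecreasing and $u(mn)\le u(m)u(n)$, then
Fekete's lemma gives
\begin{equation}\label{fekete}
\lim_{n\to\infty}\log_n u(n)=\inf_{n\ge2}\log_n u(n).
\end{equation}
We call this number the \emph{exponent} of $u$.

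\subsection{Quoted results}

\begin{thm}[From Theorem 2.2.2 of \cite{kks1}]\label{easy}
$\dA(n)\ge\log_{|A|}n$. \qed
\end{thm}

\begin{thm}[From Section 3.1 of \cite{kks1}]\label{partial}
The growth rate of a finite partial algebra with more than one element
is the growth rate of a finite algebra. \qed
\end{thm}

A \emph{switch} of a tuple $(a_1,\ldots,a_n)$ is an index $i$ with
$a_i\ne a_{i+1}$.

\begin{thm}[Theorem 7 of \cite{zhuk}]\label{switch}
Either $\dA(n)\in2^{\Omega(n)}$, or there is an $r\ge1$ such that every
$\A^n$ is generated by its tuples with at most $r$ switches. \qed
\end{thm}

\section{Exponential growth}

\begin{thm}\label{exp}
There is an integer $b$ with $1\le b\le|A|$ such that
$\dA(n)\in\Omega(b^n)$ and $\dA(n)\le n^{O(1)}b^n$.
\end{thm}

(This is item (1) of Theorem~\ref{main}. The lower bound adapts the
counting argument of \cite{zhuk} from pairs to $b$-tuples.)

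\begin{proof}
Let $E_{j,m}=([m]\times[j])\sqcup A$, and call the sets
$\{i\}\times[j]$ rows. Let $D_{j,m}$ consist of the functions
$E_{j,m}\to A$ that fail to be injective on some row. Take the least
$b\ge1$ such that $D_{b+1,m}$ generates $\A^{E_{b+1,m}}$ for some
$m\ge2$. Clearly $b\le|A|$.

For the lower bound we may assume that $b\ge2$. Fix $n\ge b$, put
$m=|A|^bn^b$, and choose a tuple $\mathbf a$ outside the subalgebra $R$
generated by $D_{b,m}$. There are $n^b$ rows on which $\mathbf a$ has
the same sequence of values $(a_1,\ldots,a_b)$. Given a surjection
$c\colon[n]\to[b]$, define $h\colon E_{b,m}\to[n]\sqcup A$ as follows.
Map each of these rows to a sequence $(v_1,\ldots,v_b)$ with
$c(v_l)=l$ for all $l$, using every such sequence at least once. Map
every other point $u$ to $\mathbf a(u)$.

The subalgebra $\{x: x\circ h\in R\}$ of $\A^{[n]\sqcup A}$ omits the
function that is $v\mapsto a_{c(v)}$ on $[n]$ and the identity on $A$.
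So any generating set has a member $x$ outside it. Then $x\circ h$ is
injective on every row, which means that $c$ factors through
$x|_{[n]}$. One $x$ serves at most $b^{|A|}$ surjections, and there are
at least $b^{n-b}$ surjections. Hence $\dA(n+|A|)\ge b^{n-b-|A|}$.

For the upper bound fix $m\ge2$ such that $D_{b+1,m}$ generates.
Suppose that a partition $\pi$ of $[n]$ has $m$ disjoint groups of
$b+1$ blocks. Then $A^\pi$ is generated by the sets $A^{\pi'}$, where
$\pi'$ arises by merging two blocks of one group. Indeed, any
$x\in A^\pi$ factors through the map $h\colon[n]\to E_{b+1,m}$ that
sends the chosen blocks to the points of the rows and every other $v$
to $x(v)$. So $x$ is generated by the tuples $y\circ h$ with
$y\in D_{b+1,m}$, each of which lies in some $A^{\pi'}$.

Start with $0_{[n]}$ and the single ``open'' interval $[n]$, and
perform $T=\lceil\log_2n\rceil$ rounds of the following branching
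process. Cut each open interval into two nearly equal open intervals.
As long as $m$ open intervals contain more than $b$ blocks each, choose
a group in each of them and pass to the partitions $\pi'$. Then close
the intervals that contain at most $b$ blocks, and refine the partition
to singletons on the intervals that stay open. Fewer than $m$ stay open
after each round, and none after the last.

The process produces at most $2^{2mT}$ ways of cutting $[n]$ into
intervals, each with at most $2mT$ intervals. The tuples that take at
most $b$ values on each interval of one of these cuttings generate
$\A^n$. There are at most $2^{2mT}|A|^{2mTb}b^n=n^{O(1)}b^n$ of them.
\end{proof}

\section{Systems of boxes}\label{boxsec}

Fix a finite index set $I$. We treat two settings together. In the
\emph{vector setting} $\Lambda$ is a commutative ring with $1$. In the
\emph{set setting} $\Lambda=\{0,1\}$, and $\Lambda^Y$ is identified
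with the set of subsets of $Y$.

A \emph{space} is a product $X=\prod_{i\in I}X_i$ of nonempty finite
sets. A \emph{box} of $X$ is a tuple $x=(x_i)_{i\in I}$ with
$x_i\in\Lambda^{X_i}$. Its \emph{support} is the product of the
supports of the $x_i$. We write $e_u$ for a unit vector,
$e_p=(e_{p_i})_{i\in I}$ for the \emph{unit box} at $p\in X$, and
$\one$ for a vector or box all of whose entries are $1$.

A \emph{box map} from $X$ to $Y$ acts componentwise by maps
$f_i\colon\Lambda^{X_i}\to\Lambda^{Y_i}$. In the vector setting $f_i$
is linear. In the set setting $f_i(S)=\bigcup_{u\in S}F_{i,u}$ for some
pairwise disjoint, possibly empty, sets $F_{i,u}\subseteq Y_i$.

A \emph{fiber} of a set $R$ of boxes is the set of values of one
component that yield a member of $R$ when the other components are
fixed. Call $R$ \emph{additive} if every fiber is a submodule (vector
setting), or contains $\emptyset$ and is closed under disjoint unions
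(set setting).

\begin{df}
A \emph{rule} is a pair $(W,w)$, where $W\cup\{w\}$ is a finite set of
boxes of one space. A \emph{system} $\mc S$ is a set of rules. A set
$R$ of boxes of a space $X$ is \emph{closed} if it is additive and
$f(W)\subseteq R$ implies $f(w)\in R$ for all $(W,w)\in\mc S$ and all
box maps $f$. We write $G\vdash x$, and say that $G$ \emph{entails}
$x$, if $x$ is in the closure of $G$. The set $G$ \emph{generates} if
it entails all boxes of its space.
\end{df}

Entailment is finitary. Preimages of closed sets under box maps are
closed, so box maps preserve entailment. Conversely, any finitary
closure relation that is preserved by box maps and has additive closed
sets comes from a system: take its finite instances as rules. Every box
is entailed by the unit boxes in its support. In particular, every
generating set has a finite generating subset.

If $J\subseteq I$, we regard a box indexed by $J$ as one indexed by $I$
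by adding one-point factors with entry $1$. This defines the
\emph{restriction} $\mc S|_J$. An entailment of $\mc S|_J$ remains
valid when arbitrary fixed components are placed outside $J$.

Put $X\otimes Y=\prod(X_i\times Y_i)$ and
$(x\otimes y)_i(u,v)=x_i(u)y_i(v)$. The operation $x\otimes y$ is a box
map in each argument, and unit boxes are products of unit boxes. Hence
the products of the members of two generating sets generate. Let $g(n)$
be the least size of a nonempty generating set of the space $[n]^I$.
This function is nondecreasing and submultiplicative, and we write
$\gamma(\mc S)$ for its exponent.

Define $G_1*\cdots*G_m$ to be the set of all boxes
$x_1\otimes\cdots\otimes x_m$ such that $x_j\in G_j$ for \emph{at least
one} $j$. Its closure depends only on the closures of the $G_j$, and is
unchanged if parentheses are inserted. Say that $G$ \emph{weakly
generates} if the $m$-fold product $G^{*m}$ generates for some $m$, and
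hence for all larger $m$.

\begin{lm}\label{amplify}
If a nonempty finite set $G$ weakly generates $[n]^I$, where $n\ge2$,
then $\gamma(\mc S)\le\log_n|G|$.
\end{lm}

\begin{proof}
Suppose that $G^{*m}$ generates. The products
$x_1\otimes\cdots\otimes x_T$ whose factors are unit boxes or members
of $G$ generate $[n^T]^I$. If such a product has $m$ factors outside
$G$, then it is entailed by products that have a member of $G$ in one
of these $m$ positions, unit boxes in the other $m-1$, and the same
factors elsewhere. So the products with fewer than $m$ factors outside
$G$ generate, and $g(n^T)\le(Tn^{|I|}+1)^m|G|^T$. Let $T\to\infty$.
\end{proof}

\begin{df}
A system is \emph{prime} if $W_1\nvdash w_1$ and $W_2\nvdash w_2$
always imply $W_1*W_2\nvdash w_1\otimes w_2$.
\end{df}

The same implication then holds for any finite number of factors.
Restrictions of prime systems are prime.

\begin{lm}\label{prime}
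Let $\mc S$ be a system.
\begin{enumerate}
\item $\mc S$ is contained in a prime system with the same exponent.
\item If $G$ generates in every prime system containing $\mc S$, then
$G$ weakly generates in $\mc S$.
\end{enumerate}
\end{lm}

\begin{proof}
Both parts rest on the following fact about an arbitrary system.

\begin{clm}\label{key}
Let $(W_1,w_1)$ and $(W_2,w_2)$ be rules such that
$W_1*W_2\vdash w_1\otimes w_2$. If $G$ generates after adding the first
rule, and also after adding the second, then $G$ weakly generates
without either.
\end{clm}

\cproof
If not, Zorn's lemma gives a maximal set $R\supseteq G$ that does not
weakly generate. It is closed and proper, so it is closed under neither
of the two rules. Thus there are box maps $f_j$ with
$f_j(W_j)\subseteq R$ and $x_j=f_j(w_j)\notin R$. Applying
$f_1\otimes f_2$ gives $R*R\vdash x_1\otimes x_2$.

By maximality there is an $l$ such that both sets
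$(R\cup\{x_j\})^{*l}$ generate. The products of a member of the first
set with a member of the second therefore generate. Such a product
either has a factor in $R$ or has both $x_1$ and $x_2$ as factors. In
each case it is entailed by $R^{*2l}$. So $R$ weakly generates, a
contradiction.\cqed

For (1), let $\gamma=\gamma(\mc S)$. By \eqref{fekete} and Zorn's lemma
there is a maximal extension in which $g(n)\ge n^\gamma$ for all $n$.
If it is not prime, then there are two rules as in the claim, neither
of which it contains. Adding either one lowers the exponent. So for
some large $n$ a nonempty set $G$ of fewer than $n^\gamma$ boxes
generates $[n]^I$ in both enlargements. The claim and
Lemma~\ref{amplify} give a contradiction.

For (2), suppose that $G$ does not weakly generate, and take a maximal
extension in which it still does not. By hypothesis this extension is
not prime. As before, some $G^{*m}$ generates in both enlargements. By
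the claim $G^{*m}$ weakly generates, hence so does $G$, a
contradiction.
\end{proof}

For nonempty $J\subseteq I$, let $\Delta_J$ consist of the following
boxes of $\{0,1\}^J$: the box $\one$, and the $e_p$ with $p$
nonconstant. The \emph{diagonal rule for $J$} is
$\Delta_J\vdash e_{(0,\ldots,0)}$.

\begin{lm}\label{long}
If the diagonal rule holds for $J$, then any space $Y^J$ is generated
by $\one$ and the $e_p$ with $p$ nonconstant.
\end{lm}

\begin{proof}
To obtain $e_{(y,\ldots,y)}$, apply $e_0\mapsto e_y$,
$e_1\mapsto\one-e_y$ in every component.
\end{proof}

\section{Boxes of vectors}

\begin{thm}\label{vector}
Let $I=[K]$, let $k\ge1$ be an integer, and let $\varepsilon>0$. There
is a complex root of unity $\zeta$ such that the system $\mc D$ over
$\Lambda=\BZ[\zeta]$ consisting of the diagonal rules for all $J$ with
$|J|>k$ has exponent at most $k+\varepsilon$.
\end{thm}

We begin with a consequence of primeness. Let $q$ be a prime, and let
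$\Lambda\subseteq\mathbb C$ contain a primitive $q$-th root of unity
$\omega$. In the space $\BZ_q^J$ put
\[
N=\Bigl\{e_c:\sum_{i\in J}c_i\ne0\Bigr\},\qquad
\chi^a=\bigl(u\mapsto\omega^{a_iu}\bigr)_{i\in J}\quad(a\in\BZ_q^J).
\]

\begin{lm}\label{twist}
If the diagonal rule for $J$ holds in a prime system over $\Lambda$,
and $|J|\ge2$, then $N\cup\{\chi^a\}\vdash\one$ for some $a\in\BZ_q^J$
that has both zero and nonzero entries.
\end{lm}

\begin{proof}
Work in the restriction to $J$. Let $H$ be the set of all $a$ with
$N\cup\{\chi^a\}\vdash\one$. Entrywise multiplication by $\chi^{a'}$ is
a box map, so $a\in H$ implies $N\cup\{\chi^{a+a'}\}\vdash\chi^{a'}$.
Hence $H$ is a subspace of $\BZ_q^J$. If the lemma fails, then
$H\subseteq\BZ_qh$ for some $h$ with no zero entry.

Put $Y=\BZ_q^J\setminus\BZ_qh$. Let $R$ be the closure of the
$*$-product of the sets $N\cup\{\chi^a\}$, $a\in Y$, in the space
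$(\BZ_q^Y)^J$. By primeness $\one\notin R$. Define a box map $f$ by
\[
f_i(\varphi)(u)=\varphi\Bigl(\sum_{y\in Y}u_y\Bigr)
\qquad(\varphi\in\Lambda^{\BZ_q},\ u\in\BZ_q^Y).
\]
We have $f(\chi^a)=\chi^a\otimes\cdots\otimes\chi^a$. So the closed set
$R'=f^{-1}(R)$ contains $\chi^a$ for all $a\in Y$, and omits
$\chi^0=\one$. It also contains $N$. Indeed, a unit box in the support
of $f(e_c)$ has the form $\bigotimes_ye_{c^y}$ with $\sum_yc^y=c$, and
if $e_c\in N$ then some $e_{c^y}\in N$.

Fix $e_c\in N$, and consider the box map whose $i$-th component sends
$e_v$ to the function $u\mapsto\omega^{vh_i(u-c_i)}$. If $p$ is
nonconstant, then the image of $e_p$ is, up to scalars, $\chi^a$ with
$a=(p_ih_i)_i\in Y$. The image of $\one$ is $(qe_{c_i})_i$. All these
images lie in $R'$. By Lemma~\ref{long}, so does the image of
$e_{(0,\ldots,0)}$. But that image is $\one$, a contradiction.
\end{proof}

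\begin{proof}[Proof of Theorem~\ref{vector}]
We may assume that $k<K$. Put $B=K^{2K}+1$. Choose $K+1$ primes $q>K$
with $B^{K^2}\le q^\varepsilon$, and let the order of $\zeta$ be their
product. By Lemma~\ref{prime}~(1) we may work in a prime system
containing $\mc D$.

Consider the one-point space in the restriction to $\{i\}$. For
distinct primes $q,q'$, additivity gives $\{q\}*\{q'\}\vdash1$. So
$\{q\}\vdash1$ fails for at most one prime. We can therefore fix one of
our primes $q$ for which it holds for every $i$. Then a factor $q$ may
be cancelled from any component of a member of a closed set.

Let $t\ge1$ and $\Gamma=\BZ_q^t$. For nonempty $J\subseteq[K]$ define
subgroups of $\Gamma^J$ by
\begin{align*}
L_J&=\Bigl\{\Bigl(\sum_{j=0}^{k-1}i^jv_j\Bigr)_{i\in J}:
v_0,\ldots,v_{k-1}\in\Gamma\Bigr\},\\
M_J&=\Bigl\{p\in\Gamma^J:\sum_{i\in J}i^jp_i=0\text{ for }0\le j<k\Bigr\}.
\end{align*}
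The \emph{translate} of a box by $\eta\in\Gamma^J$ is its image under
the box map $e_u\mapsto e_{u+\eta_i}$. For $u\in\Gamma$ let
$\tilde u\in\BZ^t$ be the representative with entries in $(-q/2,q/2)$.
It has the least Euclidean length among all representatives. Divide
$\Gamma$ into \emph{cells} according to the values of $|\tilde u|^2$
and of $\tilde u\bmod B$. There are at most $E=tq^2B^t$ cells.

\begin{clm}
For every nonempty $J\subseteq[K]$ there are sets $G_J$ and $H_J$ of
boxes of $\Gamma^J$, of sizes at most $E^{\binom{|J|}2}$ and
$E^{\binom{|J|+1}2}$, such that
\begin{enumerate}
\item[(a)] $G_J\cup\{e_p:p\notin M\}$ generates, for every coset $M$ of
$M_J$;
\item[(b)] the translates of the members of $H_J$ by the elements of
$L_J$ generate.
\end{enumerate}
\end{clm}

\cproof
We first derive (b) from (a) for the same $J$. Let $H_J$ consist of all
boxes obtained from a member of $G_J$ by multiplying each component by
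the indicator function of some cell. Then $|H_J|\le E^{|J|}|G_J|$. The
closure $R$ of the translates in (b) is invariant under translation by
$L_J$.

Suppose that some $e_p$ is not in $R$, and choose it with
$\sum_i|\tilde p_i|^2$ minimal. For $j<k$ and $l\le t$, adding
$\pm i^j$ to the $l$-th entry of each $p_i$ (with one common sign) is a
translation by an element of $L_J$. It cannot decrease the sum of
squares, and so
\begin{equation}\label{moment}
\Bigl|\sum_{i\in J}i^j\tilde p_{i,l}\Bigr|
\le\frac12\sum_{i\in J}i^{2j}<\frac B2.
\end{equation}
Let $S_i$ be the cell of $p_i$, and let $M=p+M_J$. Any
$p'\in\prod S_i$ with $e_{p'}\notin R$ is also minimal, so it satisfies
\eqref{moment}. The sums on the left of \eqref{moment} for $p$ and $p'$
are congruent modulo $B$, hence equal. Thus $p'\in M$.

It follows that multiplication by the indicator functions of the $S_i$
maps the generating set in (a) into $R$. This box map fixes $e_p$, so
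$e_p\in R$. The contradiction proves (b).

Now we prove (a) by induction on $|J|$. If $|J|\le k$, then $M_J=0$ by
the Vandermonde determinant, so $M=\{p\}$ is a single point. Take
$G_J=\{\one\}$. All boxes whose support omits $p$ are entailed. By
subtracting such boxes we can change $\one$ into $e_p$, one component
at a time.

If $|J|>k$, take $a$ from Lemma~\ref{twist}. Let $J'$ be its support
and $J''=J\setminus J'$. Both sets are nonempty. Let $\Phi$ be the box
map of $\Gamma^{J'}$ given by
\[
\Phi_i(e_v)=\bigl(u\mapsto\omega^{a_i\,v\cdot u}\bigr),
\]
and put $G_J=\Phi(H_{J'})\times G_{J''}$. This has the required size,
because $\binom{|J'|+1}2+\binom{|J''|}2\le\binom{|J|}2$.

Let $M=p^0+M_J$, and let $R$ be the closure of the set in (a). For
$\eta\in L_J$, define the \emph{twist} $x^\eta$ of a box $x$ by
\[
x^\eta_i(u)=\omega^{a_i\,\eta_i\cdot u}x_i(u).
\]
We show that $R$ is invariant under twists. Put
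$h_i(u)=\eta_i\cdot(u-p^0_i)$, so that $\sum_ih_i(p_i)=0$ for $p\in M$.
Apply the box map $\varphi\mapsto(\varphi\circ h_i)\,x_i$ to the
entailment $N\cup\{\chi^a\}\vdash\one$. The members of $N$ go to boxes
whose support misses $M$, and these lie in $R$. The box $\chi^a$ goes
to $x^\eta$, up to scalars, and $\one$ goes to $x$. So $x^\eta\in R$
implies $x\in R$. Since $L_J$ is a group, the converse holds too.

The map $\Phi$ turns translates into twists, $L_J$ projects onto
$L_{J'}$, and twists do not change the components in $J''$. Hence (b)
for $J'$ shows that $(\Phi(y),x)\in R$ for every box $y$ of
$\Gamma^{J'}$ and every $x\in G_{J''}$. By Fourier inversion the image
of $\Phi_i$ contains every $q^te_u$. Cancelling $q$, we get
$(e_v,x)\in R$ for all $v\in\Gamma^{J'}$ and $x\in G_{J''}$. For fixed
$v$, the set $\{v':(v,v')\in M\}$ is empty or a coset of $M_{J''}$. So
(a) for $J''$ shows that $R$ contains every unit box.\cqed

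Since $|L_{[K]}|\le q^{kt}$, part (b) gives
$g(q^t)\le q^{kt}(tq^2B^t)^{K^2}$. Letting $t\to\infty$ bounds the
exponent by $k+K^2\log_qB\le k+\varepsilon$.
\end{proof}

\section{Boxes of sets}

In this section $\mc S$ is a system in the set setting, and $g_J$ is
the function $g$ of $\mc S|_J$. Call $J\subseteq I$ \emph{free} if
$g_J(n)=n^{|J|}$ for all $n$. The empty set is free. For $i\in J$ we
have
\begin{equation}\label{monotone}
g_{J\setminus\{i\}}(n)\le g_J(n)\le n\,g_{J\setminus\{i\}}(n).
\end{equation}
For the first inequality, apply the box map that keeps only the first
entry of the $i$-th component. For the second, let the $i$-th component
run over the singletons. In particular, subsets of free sets are free.

\begin{thm}\label{box}
The exponent of $\mc S$ is the largest size of a free set. If it is
$0$, then $\{\one\}$ weakly generates $\{0,1\}^I$.
\end{thm}

The proof is given at the end of the section. Until then we assume that
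$\mc S$ is prime.

Call $i\in I$ \emph{subtractive} if $\{\{0,1\},\{1\}\}\vdash\{0\}$ in
$\mc S|_{\{i\}}$. Then the fibers of closed sets in the $i$-th
component are closed under proper differences, that is, under
$S\setminus S'$ for $S'\subseteq S$. Call $i$ \emph{sparse} if there is
no $n$ for which the subsets of $[n]$ other than $\{1\}$ entail $\{1\}$
in $\mc S|_{\{i\}}$.

Let $Q_m=\{0,1\}^m$ be the cube, with origin $o$. An \emph{edge} is a
pair of points that differ in one coordinate. For $S\subseteq Q_m$, let
$\nu(S)$ be the number of its points with even coordinate sum minus the
number with odd sum.

\begin{lm}\label{sparse}
Every index is sparse or subtractive. If $i\in J$ is sparse, then
$g_J(n)=n\,g_{J\setminus\{i\}}(n)$.
\end{lm}

\begin{proof}
Suppose that $n$ witnesses that $i$ is not sparse, and let
$W=\{\{0,1\},\{1\}\}$. In $Q_n$, the set $W^{*n}$ contains all edges
and all singletons other than $\{o\}$. Embed $[n]$ in $Q_n$, sending
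$1$ to $o$ and the other elements to neighbors of $o$. Every subset
other than $\{1\}$ goes to a disjoint union of members of $W^{*n}$.
Thus $W^{*n}\vdash\{o\}$, and primeness gives $W\vdash\{0\}$.

Now let $i$ be sparse, and let $G$ generate $[n]^J$. For $u\in[n]$ put
$G_u=\{y:(\{u\},y)\in G\}$, and let $W_u$ consist of the subsets of
$[n]$ other than $\{u\}$, placed in the $i$-th component. Then
$G\subseteq W_u*G_u$ and $W_u\nvdash\{u\}$. By primeness $G_u$
generates $[n]^{J\setminus\{i\}}$. It is nonempty, since otherwise the
empty set would entail every box of every space. So
$|G|\ge n\,g_{J\setminus\{i\}}(n)$.
\end{proof}

\begin{lm}\label{cube}
Let $\mc F$ be a family of subsets of $Q_m$, $m\ge1$, that contains all
edges and is closed under disjoint unions and proper differences. Then
$\mc F$ contains every $S$ with $\nu(S)=0$.
\end{lm}

\begin{proof}
Join two points of opposite parity by a simple path. Both the vertex
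set of the path and its interior are disjoint unions of edges, so the
pair of endpoints is in $\mc F$. The set $S$ is a disjoint union of
such pairs.
\end{proof}

\begin{lm}\label{diag}
If $J$ is a nonempty set of subtractive indices, then $J$ is free or
the diagonal rule holds for $J$.
\end{lm}

\begin{proof}
Suppose that $G$ generates $[n]^J$ and $|G|<n^{|J|}$. By linear algebra
there is a function $\tau\colon[n]^J\to\BZ$, whose values have greatest
common divisor $1$, that sums to $0$ over the support of each member of
$G$. Choose integers $c_r$ with $\sum_rc_r\tau(r)=-1$. For large $m$ we
can find pairwise disjoint sets $S_{r,p}\subseteq Q_m\setminus\{o\}$,
where $r,p\in[n]^J$, with $\nu(S_{r,p})=c_r\tau(p)$.

Let $R$ be the closure of $\Delta_J^{*m}$ in $Q_m^J$. It contains $e_p$
for every nonconstant $p$, hence every box whose components have empty
intersection. By adding or subtracting such boxes, one component at a
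time, we see that $x\in R$ if and only if $(S,\ldots,S)\in R$, where
$S=\bigcap x_i$. Therefore $\mc F=\{S:(S,\ldots,S)\in R\}$ is the fiber
of $R$ obtained by setting all other components equal to $Q_m$. It
contains the edges, so Lemma~\ref{cube} applies to it.

Fix $r$, and let $f$ be the box map with
$F_{i,u}=\bigcup_{p_i=u}S_{r,p}$. The intersection of the components of
$f(x)$ is the union of the $S_{r,p}$ with $p$ in the support of $x$.
For $x\in G$ this set has $\nu=0$, so $f(G)\subseteq R$. Since $G$
generates, $f(e_r)\in R$, that is, $S_{r,r}\in\mc F$.

Now $S=\bigcup_rS_{r,r}$ is in $\mc F$ and $\nu(S)=-1$. So
$S\cup\{o\}\in\mc F$, and therefore $\{o\}\in\mc F$. By primeness the
diagonal rule holds.
\end{proof}

\begin{lm}\label{linearize}
Suppose that every index is subtractive, and that the diagonal rule
fails for all singletons and holds for all $J$ with $|J|>k$. Let
$\mc D$ be as in Theorem~\ref{vector}. If a set $G$ of boxes with
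entries in $\{0,1\}$ generates $[n]^I$ in $\mc D$, then it generates in
$\mc S$.
\end{lm}

\begin{proof}
Suppose that $G\nvdash e_p$ in $\mc S$. Write $e_o$ for the box with
all components equal to $\{o\}$. In $([n]\times Q_m)^I$, let $R_m$ be
the closure of the boxes $x\otimes e_o$ with $x\in G$, together with
all boxes that have a component $\{u\}\times S$ with $S$ an edge. These
boxes are entailed by the $*$-product of $G$ and $m$ copies of each
$\Delta_{\{i\}}$. By primeness $e_p\otimes e_o\notin R_m$. Regard $Q_m$
as a subset of $Q_{m+1}$ by appending $0$, and put $Q=\bigcup Q_m$ and
$R=\bigcup R_m$. Both unions are increasing.

The \emph{value} of a finite set $S\subseteq[n]\times Q$ is the vector
in $\BZ^n$ whose $u$-th entry is $\nu(\{v:(u,v)\in S\})$. By
Lemma~\ref{cube}, every fiber of $R$ contains all sets of value $0$. If
$S$ and $S'$ have equal values, choose $Z$ disjoint from both, with the
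opposite value. Every fiber contains $S\cup Z$ and $S'\cup Z$. So a
fiber that contains $S$ contains $Z$, and then $S'$.

Thus membership in $R$ depends only on the values of the components.
Let $\bar R$ be the set of integer boxes that are values of members of
$R$. Any finitely many integer vectors are the values of pairwise
disjoint sets. With the previous paragraph, this shows that the fibers
of $\bar R$ are subgroups. It also shows that every $\BZ$-linear
instance of a diagonal rule lifts to an instance in the set setting. So
$\bar R$ is closed under the diagonal rules for $|J|>k$. It contains
$G$ and omits $e_p$.

Finally, consider the boxes $x$ over $\Lambda=\BZ[\zeta]$ such that
$(\lambda_i\circ x_i)_i\in\bar R$ for all additive maps
$\lambda_i\colon\Lambda\to\BZ$. They form an additive set containing
$G$. This set is closed in $\mc D$, because the rules of $\mc D$ have
integer entries. It omits $e_p$, because we can choose
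$\lambda_i(1)=1$. Hence $G$ does not generate in $\mc D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{box}]
Let $\mc S$ be arbitrary, and let $k$ be the largest size of a free
set. Then $\gamma(\mc S)\ge k$ by \eqref{monotone}. We prove the
reverse inequality by induction on $|I|$, the case $I=\emptyset$ being
trivial. Adding rules creates no new free sets, so by
Lemma~\ref{prime}~(1) we may assume that $\mc S$ is prime.

If the diagonal rule holds for some $\{i\}$, then
$g_I\le g_{I\setminus\{i\}}$ by Lemma~\ref{long}, and induction
applies. If some $i$ is sparse, then by Lemma~\ref{sparse} deleting $i$
lowers the exponent by $1$, and $J\cup\{i\}$ is free whenever
$J\subseteq I\setminus\{i\}$ is. Again induction applies.

In the remaining case all indices are subtractive. By Lemma~\ref{diag}
singletons are free, so $k\ge1$, and the diagonal rule holds whenever
$|J|>k$. Let $\varepsilon>0$. Theorem~\ref{vector} gives $n\ge2$ and a
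set $G$ of at most $n^{k+2\varepsilon}$ boxes that generates $[n]^I$ in
$\mc D$. If $c$ different entries occur in $G$, then at most $(T+1)^c$
occur in the $T$-fold products of its members. Every vector is a linear
combination of the indicator functions of its level sets. So $[n^T]^I$
is generated in $\mc D$ by at most $(T+1)^{c|I|}|G|^T$ boxes with
entries in $\{0,1\}$. Lemma~\ref{linearize} yields
$\gamma(\mc S)\le k+2\varepsilon$.

For the last statement let $k=0$. In any prime extension no singleton
is free. By Lemma~\ref{sparse} no index is sparse and all are
subtractive. By Lemma~\ref{diag} the diagonal rule holds for every
singleton, so $\{\one\}$ generates $\{0,1\}^I$. Now use
Lemma~\ref{prime}~(2).
\end{proof}

\section{Polynomial growth}\label{polysec}

\begin{thm}\label{poly}
If $\dA$ is polynomially bounded, then there is an integer $k\ge0$ such
that $\dA(n)\in\Omega(n^k)$ and $\dA(n)\le n^{k+o(1)}$.
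\end{thm}

(This is item (2) of Theorem~\ref{main}.)

Instead of single generators we shall count partitions $\rho$ for which
the subalgebras $A^\rho$ together generate. The induction requires an
abstract form of this problem.

\begin{df}
A \emph{partition system} gives, on each nonempty finite set $X$, a
relation $\mc P\vdash\pi$ between families of partitions and
partitions, such that the following hold.
\begin{enumerate}
\item[(P1)] $\mc P\vdash\pi$ if $\pi$ is coarser than a member of
$\mc P$.
\item[(P2)] If $\mc P$ entails every member of $\mc Q$ and
$\mc Q\vdash\pi$, then $\mc P\vdash\pi$.
\item[(P3)] Entailment is preserved by pulling back along any map
$X'\to X$.
\item[(P4)] If $\mc P\vdash\pi$, then
$\{\rho\times0_Y:\rho\in\mc P\}\vdash\pi\times0_Y$.
\end{enumerate}
We say that $\mc P$ \emph{generates} if $\mc P\vdash0_X$.
\end{df}

By (P3), the factor $0_Y$ in (P4) may be replaced by any partition.
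Hence the products of the members of two generating families generate.
Fix an integer $s\ge1$, and define the \emph{cost} of $\mc P$ to be
$\sum_{\rho\in\mc P}|\rho|^s$. The least cost $c(n)$ of a nonempty
generating family on $[n]$ is nondecreasing and submultiplicative. We
write $\alpha(\vdash)$ for its exponent. For families $\mc P$ on $X$
and $\mc Q$ on $Y$, put
\[
\mc P*\mc Q=\{\rho\times0_Y:\rho\in\mc P\}\cup
\{0_X\times\rho:\rho\in\mc Q\}.
\]

Let $\mc C_K$ consist of the $K$ partitions of $[K]\times\{0,1\}$ whose
only nonsingleton block is one of the pairs $\{i\}\times\{0,1\}$. A
system is \emph{$K$-bounded} if $\mc C_{K+1}$ generates. It then
satisfies the following.
\begin{enumerate}
\item[(M)] A partition with $K+1$ disjoint pairs of blocks is entailed
by the partitions obtained by merging one of these pairs.
\end{enumerate}
To see this, apply (P4), where $Y$ consists of the other blocks and one
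more point $y$. Then pull back along the map that sends the chosen
blocks to the points $((i,\delta),y)$ and any other block $S$ to
$((1,0),S)$.

\begin{lm}\label{localize}
Let $\vdash^+$ be the least partition system containing $\vdash$ in
which $\mc C_K$ generates. If $\mc P*\mc C_K$ generates for $\vdash$
and $\mc Q$ generates for $\vdash^+$, then $\mc P*\mc Q$ generates for
$\vdash$.
\end{lm}

\begin{proof}
Let $X$ be the underlying set of $\mc P$. Write $\mc Q\vdash'\pi$ if
$\mc P*\mc Q\vdash0_X\times\pi$. This relation inherits (P1)--(P4),
contains $\vdash$ by (P4), and makes $\mc C_K$ generate. So it contains
$\vdash^+$.
\end{proof}

Let $\vdash$ be $K$-bounded, where $1\le K\le s$. We attach to it a
system of boxes of sets, indexed by $[K]$. For a space $X=\prod X_i$
put
\[
\hat X=\{\infty\}\cup\{(u,i,\delta):i\in[K],\ u\in X_i,\
\delta\in\{0,1\}\}.
\]
Call $\{(u,i,0),(u,i,1)\}$ an \emph{$i$-pair}, and let $\mu_i$ be the
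partition of $\hat X$ whose nonsingleton blocks are the $i$-pairs. For
a box $x$, let $\beta(x)$ be the partition whose blocks are the
nonempty sets $x_i\times\{i\}\times\{\delta\}$ and the complement of
their union. Declare that $G$ entails $x$ if
\[
\{\mu_1,\ldots,\mu_K\}\cup\beta(G)\vdash\beta(x).
\]

\begin{lm}\label{top}
This is the entailment relation of a system $\mc T$ of boxes, and the
following hold.
\begin{enumerate}
\item $\gamma(\mc T)\le\alpha(\vdash)$.
\item Let $G$ generate $Y^{[K]}$ in $\mc T$, and let $\mc P$ be a
family of partitions of $Y$. Suppose that for each $x\in G$ there is
$\rho\in\mc P$ such that all $x_i$ are unions of blocks of $\rho$. Then
$\mc P*\mc C_K$ generates.
\end{enumerate}
\end{lm}

\begin{proof}
The relation is a closure relation. A box map $f$ from $X$ to $X'$
gives a map $\hat X'\to\hat X$, which sends $(v,i,\delta)$ to
$(u,i,\delta)$ if $v\in F_{i,u}$, and all other points to $\infty$. The
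pullback of $\beta(x)$ is $\beta(f(x))$, and the pullback of $\mu_i$ is
coarser than $\mu_i$. So box maps preserve the relation.

\begin{clm}\label{units}
The $\mu_i$ and the $\beta(e_p)$, $p\in X$, generate $\hat X$.
\end{clm}

\cproof
Consider partitions $\pi$ in which every $i$-pair, for every $i$,
either lies in a block or is \emph{split} into two singleton blocks. We
show by induction on $|\pi|$ that they are all entailed. If for some
$i$ no $i$-pair is split, then $\pi$ is coarser than $\mu_i$. Otherwise
choose a split $i$-pair for each $i$. If there is a further split pair,
apply (M) to these $K+1$ pairs. If there is none, but there are two
further blocks, use them as the last pair in (M). In both cases the
merged partitions are of the same kind. In the remaining case $\pi$ is
some $\beta(e_p)$.\cqed

By the claim the unit boxes entail all boxes. Applying box maps to this
fact shows that fibers of closed sets are closed under disjoint unions.
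They contain $\emptyset$, since $\beta(x)$ is coarser than $\mu_i$ when
$x_i=\emptyset$. So we have a system $\mc T$.

Now let $X=Y^{[K]}$. For a partition $\rho$ of $Y$, let $\hat\rho$ be
$\rho\times0_{[K]\times\{0,1\}}$ with the block $\{\infty\}$ added. If
$\mc P$ generates $Y$, then the $\hat\rho$ with $\rho\in\mc P$ generate
$\hat X$, by (P4) and (P3). Apply Claim~\ref{units} to $(Y/\rho)^{[K]}$
and pull back. This shows that $\hat\rho$ is entailed by the $\mu_i$
and the $\beta(x)$, where $x$ runs over the $|\rho|^K$ boxes whose
components are blocks of $\rho$. Hence $g(n)\le c(n)$, proving (1).

In (2), each member of $\beta(G)$ is coarser than some $\hat\rho$. By
Claim~\ref{units} the $\mu_i$ and the $\hat\rho$ generate $\hat X$.
Their restrictions to $\hat X\setminus\{\infty\}$ form
$\mc P*\mc C_K$.
\end{proof}

\begin{lm}\label{step}
Let $\vdash$ and $\mc T$ be as above, and let $\vdash^+$ be any
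partition system for which the conclusion of Lemma~\ref{localize}
holds. Then
$\alpha(\vdash)\le\max\bigl(\gamma(\mc T),\alpha(\vdash^+)\bigr)$.
\end{lm}

\begin{proof}
Let $\lambda$ exceed the maximum, and let $n$ be large. The components
of a box of $[n]^{[K]}$ are unions of blocks of a partition with at
most $2^K$ blocks. So Lemma~\ref{top}~(2) gives a family $\mc P$ on
$[n]$ of cost at most $n^\lambda/2$ such that $\mc P*\mc C_K$
generates. Choose $\mc Q$ on $[n]$ of cost at most $n^\lambda/2$ that
generates for $\vdash^+$. Then $\mc R=\mc P\cup\mc Q$ has cost at most
$n^\lambda$, and $\mc R*\mc R$ generates.

On $[n]^T$, a product of partitions with two factors equal to $0_{[n]}$
is entailed by the products in which one of these two is replaced by a
member of $\mc R$. Starting from $0_{[n]^T}$ and making $T-1$ such
replacements, we find that $c(n^T)\le Tn^sn^{\lambda(T-1)}$. So
$\alpha(\vdash)\le\lambda$.
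\end{proof}

\begin{thm}\label{integer}
If $\vdash$ is $K$-bounded and $0\le K\le s$, then $\alpha(\vdash)$ is
an integer. If it is $0$, then $\mc C_1^{*m}$ generates for some $m$.
\end{thm}

\begin{proof}
We use induction on $K$. If $K=0$, then $\mc C_1$ generates, and by (M)
so does every $\{1_X\}$. Thus $\alpha(\vdash)=0$.

If $K\ge1$, then the system $\vdash^+$ of Lemma~\ref{localize} is
$(K-1)$-bounded, and $\alpha(\vdash^+)\le\alpha(\vdash)$. By
Lemmas~\ref{top}~(1) and \ref{step},
\[
\alpha(\vdash)=\max\bigl(\gamma(\mc T),\alpha(\vdash^+)\bigr).
\]
Both terms are integers, by Theorem~\ref{box} and induction.

Suppose that both are $0$. By Theorem~\ref{box} some $\{\one\}^{*m}$
generates $Q_m^{[K]}$ in $\mc T$. So $\mc C_1^{*m}*\mc C_K$ generates,
by Lemma~\ref{top}~(2). By induction some $\mc C_1^{*m'}$ generates for
$\vdash^+$. Lemma~\ref{localize} shows that $\mc C_1^{*(m+m')}$
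generates for $\vdash$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
Write $\mc P\vdash_{\A}\pi$ if, for every finite power
$\mathbf B=\A^Y$, the subalgebra of $\mathbf B^X$ generated by
$\bigcup_{\rho\in\mc P}B^\rho$ contains $B^\pi$. This is a partition
system. For (P3), a map $X'\to X$ induces a homomorphism
$\mathbf B^X\to\mathbf B^{X'}$ that takes $B^\rho$ onto the subalgebra
belonging to the pullback of $\rho$. For (P4), a power of $\mathbf B$
is a power of $\A$.

Take $r$ from Theorem~\ref{switch}, and let $s=r$. We order products of
sets lexicographically. A tuple indexed by $[r+1]\times\{0,1\}\times Y$
with at most $r$ switches is constant on some
$\{i\}\times\{0,1\}\times Y$. So $\vdash_{\A}$ is $r$-bounded, and
$k=\alpha(\vdash_{\A})$ is an integer. We show that
\begin{equation}\label{compare}
\dA(n)\le|A|^{r+1}c(n)\qquad\text{and}\qquad
c(n)\le|A|^{r(r+1)}\dA\bigl((r+1)n\bigr).
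\end{equation}

The first inequality holds because counting tuples with at most $r$
switches gives $\dA(|\rho|)\le|A|^{r+1}|\rho|^r$.

For the second, let $G$ generate $\A^{[n]\times[r+1]}$. View each
$z\in G$ as a function $[n]\to A^{r+1}$, and let $\mc P$ be the family
of kernels of these functions. Each has at most $|A|^{r+1}$ blocks. Let
$x\in A^{[n]\times Y}$ have at most $r$ switches. We can cut $Y$ into
at most $r+1$ intervals on which all the functions $x(u,\cdot)$ are
constant. So $x$ factors through $\mathrm{id}\times h$ for some
$h\colon Y\to[r+1]$. It is therefore generated by the tuples
$z\circ(\mathrm{id}\times h)$, and each of these lies in $(A^Y)^\rho$
for some $\rho\in\mc P$. Hence $\mc P$ generates, which proves
\eqref{compare}.

By \eqref{fekete} we have $n^k\le c(n)\le n^{k+o(1)}$. Since $\dA$ is
nondecreasing, the theorem follows from \eqref{compare}.
\end{proof}

The upper bound in Theorem~\ref{poly} cannot be replaced by $O(n^k)$.

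\begin{exmp}\label{nklog}
Let $k\ge1$ and $A=\{0,1\}^{k+1}$. Regard an element of $A^n$ as a
$(k+1)$-tuple of subsets of $[n]$. For $n\ge2$, binary digits provide a
family $\mc Y_n$ of at most $2\lceil\log_2n\rceil$ subsets of $[n]$
such that, for any $v\ne v'$, some member contains $v$ but not $v'$.
Put
\[
G_n=\{(\{u_1\},\ldots,\{u_k\},y):u_1,\ldots,u_k\in[n],\ y\in\mc Y_n\}.
\]
For each $n\ge2$ and $\mathbf a\in A^n$, introduce a partial operation
defined only on the $n$ distinct tuples $(z(v))_{z\in G_n}$, $v\in[n]$,
with values $\mathbf a(v)$. In the resulting partial algebra $G_n$
generates $A^n$.

For $u_1,\ldots,u_k\in[N]$ and distinct $v,v'\in[N]$, let
\[
F=\{(\{u_1\},\ldots,\{u_k\},y):v\in y,\ v'\notin y\}\subseteq A^N.
\]
An application of an operation in $A^N$ has inputs $z\circ h$,
$z\in G_n$, and output $\mathbf a\circ h$, for some
$h\colon[N]\to[n]$. If the output is in $F$, then
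$h^{-1}(h(u_i))=\{u_i\}$ for all $i$ and $h(v)\ne h(v')$, so some input
is in $F$. Thus every generating set meets every such $F$. For each
choice of the $u_i$ it therefore has at least $\log_2N$ members that
begin with $\{u_1\},\ldots,\{u_k\}$. By Theorem~\ref{partial}, some
finite algebra has growth rate in $\Theta(n^k\log n)$.
\end{exmp}

\section{Sublinear growth}\label{logsec}

\begin{thm}\label{log}
If $k=0$ in Theorem~\ref{poly}, then $\dA(n)\le(\log n)^{1+o(1)}$.
\end{thm}

(This is item (3) of Theorem~\ref{main}.)

We shall partition $\{0,1\}^t$ by the values of linear forms. To keep
track of these, define a \emph{subspace system} to be a relation
$\mc U\Vdash U$ between possibly infinite families of subspaces and
subspaces of the spaces $\BQ^X$. We require (P1)--(P4) with these
changes: ``coarser than'' becomes ``contained in'', pullbacks become
images under arbitrary linear maps, and ${}\times0_Y$ becomes
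${}\otimes\BQ^Y$.

Identifying a partition $\rho$ with the subspace $\BQ^\rho$, we obtain
from $\Vdash$ a partition system. Boundedness and $\alpha(\Vdash)$
refer to that system. Lemma~\ref{localize} holds for subspace systems,
with the same proof.

A subspace system is $K$-bounded if and only if it satisfies the
following.
\begin{enumerate}
\item[(S)] Any sum $U_0+U_1+\cdots+U_{K+1}$ is entailed by the sums
obtained by omitting one of $U_1,\ldots,U_{K+1}$.
\end{enumerate}
Indeed, $\BQ^{[K+1]\times\{0,1\}}$ is the direct sum of the space $P_0$
of functions constant on all pairs and the lines $P_i=\BQ e_{(i,1)}$.
The $i$-th member of $\mc C_{K+1}$ is the sum that omits $P_i$. So
boundedness is a case of (S). The general case follows from it by
tensoring with a large $\BQ^Y$ and mapping $P_i\otimes\BQ^Y$ onto
$U_i$.

\begin{lm}\label{second}
Let $\Vdash$ be a $K$-bounded subspace system, where $K\le s$. Suppose
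that
\begin{equation}\label{separate}
\{U+\lb a+ja',\,jb+b'\rb:j=1,2,\ldots\}\Vdash U+\lb a,a',b,b'\rb
\end{equation}
for all subspaces $U$ and vectors $a,a',b,b'$. Then
$\alpha(\Vdash)\le1$.
\end{lm}

\begin{proof}
For $K=0$ the exponent is $0$. For $K\ge1$, let $\Vdash^+$ be the least
subspace system containing $\Vdash$ in which $\mc C_K$ generates. It
satisfies \eqref{separate}, so $\alpha(\Vdash^+)\le1$ by induction. By
Lemma~\ref{step} and Theorem~\ref{box}, it remains to show that no
two-element set is free in the system $\mc T$ attached to $\Vdash$. We
treat $\{1,2\}$; the other pairs are the same.

Let $X_1=X_2=[3]$, and let the other $X_i$ be points. Write
$a_1,a_2,a_3$ and $b_1,b_2,b_3$ for the unit vectors of the first two
components. Let $G$ consist of the eight boxes
\[
(a_i,b_j)\ \ (i\ne j),\qquad(a_1+a_2,\,b_1+b_2),\qquad
(a_1+a_3,\,b_1+b_3).
\]
We show that $G$ generates. This suffices, as $8<3^2$.

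Identify $\BQ^{X_i}$ with the functions on $\hat X$ supported on
$X_i\times\{i\}\times\{1\}$. Let $P$ be the space of functions that are
constant on all $i$-pairs, for all $i$. For a rational box $x$ put
$U(x)=P+\lb x_1,\ldots,x_K\rb$, and let
\[
R=\{x:\{\mu_1,\ldots,\mu_K\}\cup\beta(G)\Vdash U(x)\}.
\]
Note that $\mu_i$ contains $P$ and all $\BQ^{X_j}$ with $j\ne i$.
Therefore $R$ is additive over $\BQ$. For sums in the first component,
apply (S) with $U_0=P$ and the lines spanned by
$x_1,x_1',x_2,\ldots,x_K$; the other components are similar. Also
$G\subseteq R$, by (S) with $U_0=0$ and the summands
$\lb x_1\rb,\ldots,\lb x_K\rb,P$. Since $\beta(e_p)\subseteq U(e_p)$,
it is enough to prove that $R$ contains all unit boxes.

Write $a\perp b$ for $(a,b)\in R$. Both $a_1+a_2$ and $a_1+a_3$ are
related to $b_1+b_2+b_3$, and $a_2-a_3\perp b_1$. Hence
\begin{equation}\label{aux}
a_2-a_3\perp jb_1+b_2+b_3\qquad\text{for all }j.
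\end{equation}
We now show by induction that $a_1+ja_2\perp jb_1+b_2$ for all $j\ge1$.
(This is a form of von Staudt's construction of addition.) Given the
relation for $j$, the vector $a_1+ja_2+a_3$ is related to $jb_1+b_2$
and to $b_1+b_3$, hence to $(j+1)b_1+b_2+b_3$. By \eqref{aux} we may
add $a_2-a_3$ on the left. We may then subtract $b_3$ on the right,
which gives the relation for $j+1$.

Apply \eqref{separate} with $U=P+\lb x_3,\ldots,x_K\rb$, where these
are the fixed components. It yields $a_1\perp b_1$ and $a_2\perp b_2$.
By symmetry $a_3\perp b_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{log}]
By Theorem~\ref{integer}, $\mc C_1^{*m}$ generates for $\vdash_{\A}$
for some $m\ge2$. Using Lemma~\ref{localize} with $K=1$ on one factor
at a time, we see that $\{1_{Y_1}\}*\cdots*\{1_{Y_m}\}$ generates, for
any nonempty finite sets $Y_i$. By (P4) and (P3) this gives the
following.
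\begin{enumerate}
\item[(R)] The common refinement of partitions
$\pi_0,\pi_1,\ldots,\pi_m$ is entailed by the common refinements
obtained by omitting one of $\pi_1,\ldots,\pi_m$.
\end{enumerate}
In particular, for $t\ge m$ the set $\{0,1\}^t$ is generated by the
partitions determined by $m-1$ coordinates. So there is a constant $C$
with
\begin{equation}\label{crude}
\dA(n)\le C(\log n)^m\qquad(n\ge2).
\end{equation}

Let $Z$ be a nonempty finite set of linear maps from $\BQ^X$ to a
finite-dimensional rational space $V$. Each subspace $U$ of $\BQ^X$
gives a partition $\theta_U$ of $Z$, in which two maps are equivalent
if they agree on $U$. Write $\mc U\Vdash U$ if
\[
\{\theta_{U'}:U'\in\mc U\}\vdash_{\A}\theta_U
\qquad\text{for all }V\text{ and }Z.
\]
This is a subspace system. For (P3), $\theta_{f(U)}$ is the pullback of
$\theta_U$ along $z\mapsto z\circ f$. For (P4), a linear map
$\BQ^X\otimes\BQ^Y\to V$ is the same as a linear map $\BQ^X\to V^Y$.

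Sums of subspaces correspond to common refinements, so (R) shows that
$\Vdash$ is $(m-1)$-bounded. It satisfies \eqref{separate}: as $Z$ is
finite, for large $j$ the $j$-th subspace on the left gives the same
partition as the subspace on the right. By Lemma~\ref{second} with
$s=m$, there is a family $\mc P$ of partitions of $[t]$ that generates
for $\Vdash$ and has $\sum_{\rho\in\mc P}|\rho|^m\le t^{1+o(1)}$.

Take $V=\BQ$ and $Z=\{0,1\}^t$, regarded as a set of linear forms. The
partition of $Z$ belonging to $\rho$ records the sum of the digits in
each block of $\rho$, so it has at most $(t+1)^{|\rho|}$ blocks. These
partitions generate for $\vdash_{\A}$. By \eqref{crude},
\[
\dA(2^t)\le\sum_{\rho\in\mc P}\dA\bigl((t+1)^{|\rho|}\bigr)
\le C\bigl(\log(t+1)\bigr)^m\sum_{\rho\in\mc P}|\rho|^m
\le t^{1+o(1)}.
\]
Since $\dA$ is nondecreasing, the theorem follows.
\end{proof}

\section{Summary and problems}

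\begin{proof}[Proof of Theorem~\ref{main}]
Take $b$ from Theorem~\ref{exp}. If $b\ge2$, let $f(n)=b^n$. If $b=1$,
then $\dA$ is polynomially bounded, and Theorem~\ref{poly} supplies
$k$. If $k\ge1$, let $f(n)=n^k$. If $k=0$, let $f(n)=\log n$, and use
Theorems~\ref{easy} and \ref{log}. In every case
$\log\dA(n)/\log f(n)\to1$, and this determines $f$ within the list.
\end{proof}

The function $\log n$ is realized by a nontrivial finite perfect group
\cite{wiegold}, the function $n^k$ by the algebras of Theorem~5.3.1 of
\cite{kks1}, and $b^n$ by a $b$-element set with no operations.

Our proof gives no rate for the terms $o(1)$ in items (2) and (3). This
leaves the following questions. The first is the one from \cite{kks1}
mentioned in the Introduction. By Theorem~\ref{main}, a counterexample
could exceed $\log n$ only by a factor $(\log n)^{o(1)}$.

\begin{prb}
If $\dA(n)\notin\Omega(n)$, must $\dA(n)\in O(\log n)$?
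\end{prb}

\begin{prb}
Can the upper bound in Theorem~\ref{poly} be improved to
$n^k(\log n)^{O(1)}$, or even to $O(n^k\log n)$?
\end{prb}

\begin{prb}
If $\A$ has finitely many operations, can the integer $k$ be computed
from their tables?
\end{prb}

\end{document}
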